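\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

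\title{A Short Proof of the Classification of\\ Finite Groups of Essential Dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duncan's classification of the finite groups of essential dimension $2$. It uses neither Cox rings, nor covariant dimension, nor the tables of finite subgroups of the plane Cremona group.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $0$ and a finite group $G$. An irreducible $G$-variety $X$ is \emph{$G$-unirational} if there is a dominant equivariant rational map $V\dashrightarrow X$ from a linear representation $V$ of $G$. The \emph{essential dimension} $\ed_k(G)$ is the least dimension of a $G$-unirational variety on which $G$ acts faithfully. By \cite[Theorem 3.1]{BR}, this agrees with the definition by compressions of arbitrary faithful $G$-varieties.

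The purpose of this paper is to give a short proof of Duncan's classification \cite{Dun13} of the groups with $\ed_k(G)=2$.

We first recall the earlier work. Buhler and Reichstein \cite{BR} defined essential dimension and found the groups for which it is $1$. Results of Kraft, L\"otscher and Schwarz on covariant dimension \cite{KS,KLS} imply that a group of essential dimension $2$ with non-trivial centre embeds in $\GL_2(\bbC)$. Serre \cite{Serre} brought in minimal rational $G$-surfaces to prove that $\ed_k(A_6)=3$. Duncan obtained the full classification by combining these results with the tables of Dolgachev and Iskovskikh \cite{DI} and with a versality criterion for toric varieties, proved using Cox rings. A shorter argument for simple groups was given by Beauville \cite{Beau}. Later work, such as \cite{Dun16,TZ}, builds on \cite{Dun13} to decide which individual actions are $G$-unirational. We know of no other proof of the whole theorem.

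Let $T=(\bbC^\times)^2$. A matrix $\mat{a&b\\c&d}\in\GL_2(\bbZ)$ acts on $T$ by $(x,y)\mapsto(x^ay^b,x^cy^d)$. Put $r=\mat{1&-1\\1&0}$ and $s=\mat{0&1\\1&0}$, so that $r^2=\mat{0&-1\\1&-1}$ and $r^3=-1$. We write $C_n$ for the cyclic group of order $n$ and $D_{2n}$ for the dihedral group of order $2n$.

\begin{thm}[Duncan]\label{thm:main}
Every finite group of essential dimension $2$ over $k$ is isomorphic to a finite group $G$ of one of the following types:
\begin{enumerate}[(1)]
\item $G\subset\GL_2(\bbC)$;
\item $G\subset T\rtimes\calG_1$, where $\calG_1=\langle r,s\rangle\simeq D_{12}$, and $|G\cap T|$ is prime to $6$;
\item $G\subset T\rtimes\calG_2$, where $\calG_2=\langle \diag(-1,1),s\rangle\simeq D_{8}$, and $|G\cap T|$ is odd;
\item $G\subset T\rtimes\calG_3$, where $\calG_3=\langle r^2,-s\rangle\simeq S_3$, and $|G\cap T|$ is prime to $3$;
\item $G\subset T\rtimes\calG_4$, where $\calG_4=\langle r^2,s\rangle\simeq S_3$, and $|G\cap T|$ is prime to $3$;
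\item $G\subset\PSL_2(\bbF_7)$;
\item $G\subset S_5$.
\end{enumerate}
Conversely, every finite group of one of these types has essential dimension at most $2$.
\end{thm}

We say that a finite group is \emph{listed} if it is isomorphic to a group of one of these seven types.

\begin{rem}
We keep the framework of \cite{Serre,Dun13}: a minimal model is a conic bundle or a del Pezzo surface, and groups with non-trivial centre are treated separately. The main saving is that we do not analyse the harder surfaces in detail. Instead, we extract from them small linear representations of $G$. If the centre is trivial, these either identify $G$ or give a new action on $\bbP^2$ or $\bbP^1\times\bbP^1$. In particular, the singular fibres of a conic bundle never appear. On the torus, a product formula replaces the theory of Cox rings.
\end{rem}

\begin{rem}
No result of \cite{Dun13}, \cite{KS} or \cite{KLS} is assumed. The classical results that we quote on surfaces and on small linear groups are stated in section \ref{sec:classical}. We also use textbook finite group theory, including the theorems of Burnside, Clifford and Schur--Zassenhaus.
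\end{rem}

The paper is organised as follows. Section \ref{sec:prelim} proves a lifting lemma and settles the groups with non-trivial centre. Section \ref{sec:tori} treats actions on $T$ and proves the converse part of the theorem. Sections \ref{sec:high}, \ref{sec:conic} and \ref{sec:low} deal with del Pezzo surfaces of degree $\ge5$, conic bundles, and del Pezzo surfaces of degree $\le4$.

\section{Preliminaries}\label{sec:prelim}

The number $\ed_k(G)$ is the same for all algebraically closed fields of characteristic $0$. This is standard: a compression of the regular representation involves finitely many constants, which can be specialised to $\overline{\bbQ}$ (see \cite[Proposition 2.14]{BRV}). We therefore work over $\bbC$ and write $\ed(G)$. A $G$-unirational variety is $H$-unirational for each subgroup $H$, so $\ed(H)\le\ed(G)$.

\subsection{Classical Results}\label{sec:classical}

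\begin{enumerate}[(F1)]
\item A unirational surface is rational (Castelnuovo). A rational surface with a faithful action of a finite group is equivariantly birational to a del Pezzo surface or to a \emph{conic bundle} \cite{Manin,Isk}. All we need of a conic bundle is that it has an equivariant morphism to $\bbP^1$ with general fibre $\bbP^1$.

\item We use the usual descriptions of del Pezzo surfaces by their $(-1)$-curves and anticanonical maps, recalled where needed. The del Pezzo surface of degree $5$ and the Clebsch cubic surface both have automorphism group $S_5$. See \cite[Chapters 8 and 9]{Dol}.

\item A finite subgroup of $\PGL_2(\bbC)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. A finite subgroup of $\PGL_3(\bbC)$ that preserves neither a point nor a triangle is $A_5$, $\PSL_2(\bbF_7)$, $A_6$, or one of the Hessian groups $\bbF_3^2\rtimes C_4\subset\bbF_3^2\rtimes Q_8\subset\bbF_3^2\rtimes\SL_2(\bbF_3)$. See \cite{Blich}.

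\item The automorphism group of the variety $T$ is $\Aut(T)=T\rtimes\GL_2(\bbZ)$. Each finite subgroup of $\GL_2(\bbZ)$ is conjugate to a subgroup of $\calG_1$ or $\calG_2$ \cite[p.~30]{Lorenz}.
\end{enumerate}

\subsection{Lifting Projective Actions}

The next lemma is well known; compare \cite{Ledet}, \cite[\S3]{Dun13} and \cite{Beau}. The action in it need not be faithful.

\begin{lem}\label{lem:lift}
Let $G$ act on $\bbP^n$, and let $f:V\dashrightarrow\bbP^n$ be an equivariant rational map from a linear representation. Write $f=(f_0,\dots,f_n)$, where the $f_i$ are polynomials with no common factor. Then the action lifts to a homomorphism $\rho:G\to\GL_{n+1}(\bbC)$ with $f(gv)=\rho(g)f(v)$. In particular, commuting elements of $G$ act on $\bbP^n$ by commuting matrices.
\end{lem}

\begin{proof}
Let $M$ be a matrix representing $g$. The tuples $f(gv)$ and $Mf(v)$ define the same rational map and neither has a common factor, so they differ by a constant. Hence exactly one multiple $\rho(g)$ of $M$ satisfies $f(gv)=\rho(g)f(v)$. By uniqueness, $\rho$ is a homomorphism.
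\end{proof}

\begin{lem}\label{lem:four}
Every subgroup of $\GL_2(\bbC)$ isomorphic to $C_2^2$ contains $-1$. A finite subgroup of $\GL_2(\bbC)$ containing no non-trivial scalar is cyclic or is $D_{2n}$ with $n$ odd.
\end{lem}

\begin{proof}
For the first statement, diagonalise. A group as in the second statement thus contains no $C_2^2$. It embeds in $\PGL_2(\bbC)$, so (F3) applies.
\end{proof}

\subsection{Groups with Non-trivial Centre}

The following proposition is due to Kraft, L\"otscher and Schwarz \cite{KS,KLS}, and the idea of passing to initial terms is taken from their work. We give a direct proof.

\begin{prop}\label{prop:centre}
If $\ed(G)\le2$ and $Z(G)\ne1$, then $G$ embeds in $\GL_2(\bbC)$.
\end{prop}

\begin{proof}
There are a representation $V$ and a $G$-stable field $\bbC\subset K\subset\bbC(V)$, of transcendence degree at most $2$, on which $G$ acts faithfully.

\smallskip\noindent{\bf Step 1: initial terms.}
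Let $z$ be central of order $n>1$, and let $\zeta$ be a primitive $n$th root of unity. Grade $\bbC[V]$ by giving degree $j$ to the linear forms on which $z$ acts by $\zeta^j$, for $1\le j\le n$. The group $G$ preserves this grading. For $h\in K^\times$, let $\init(h)$ be the quotient of the lowest homogeneous parts of its numerator and denominator. The map $\init$ is multiplicative and equivariant, and $\nu(h)=\deg\init(h)$ is a valuation of $K$. Put $S=\init(K^\times)$. The elements of degree $0$ in $S$, together with $0$, form a copy $K_0\subset\bbC(V)$ of the residue field of $\nu$.

Each $g\ne1$ has an eigenvector $h\in K^\times$ with eigenvalue different from $1$, and $\init(h)$ has the same eigenvalue. So $G$ acts faithfully on $S$. Since $z$ acts trivially in degree $0$, the valuation $\nu$ is non-trivial. Its residue field $K_0$ therefore has transcendence degree at most $1$.

Choose $u\in S$ of least positive degree. Then $S=K_0^\times u^{\bbZ}$, and $gu\in K_0^\times u$ for all $g\in G$. If $K_0=\bbC$, then $G$ acts faithfully on the line $\bbC u$ and we are done. Otherwise, L\"uroth's theorem gives $K_0=\bbC(f_0/f_1)$, where $f_0,f_1$ are coprime homogeneous polynomials of the same positive degree. By Lemma \ref{lem:lift}, their span $W$ is $G$-stable.

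\smallskip\noindent{\bf Step 2: a semi-invariant.}
Let $M\subset\bbC(V)^\times$ be the group generated by the non-zero elements of $W$. It contains $K_0^\times$, so the coset $uM$ is $G$-stable. For $0\ne\ell\in W$ and $h\in uM$, let $m_\ell(h)$ be the largest integer $m$ such that $h/\ell^m$ has no pole along any component of $\{\ell=0\}$. This is zero for all but finitely many $[\ell]\in\bbP(W)$.

Non-proportional elements of $W$ are coprime. Hence multiplying $h$ by $\ell$ raises $m_\ell(h)$ by $1$ and does not change $m_{\ell'}(h)$ for $[\ell']\ne[\ell]$. So there is an element $w\in uM$, unique up to a constant, with $m_\ell(w)=0$ for all $\ell$. By uniqueness, $G$ acts on $\bbC w$ by a character $\chi$. An element of $G$ acting trivially on $W$ and on $w$ acts trivially on $S$. Thus $W\oplus\chi$ is faithful.

\smallskip\noindent{\bf Step 3: twisting.}
Let $I\subset G$ be the subgroup that acts on $W$ by scalars, say through the character $\psi$. It acts trivially on $K_0$, so $g\mapsto gu/u$ embeds $I$ in $K_0^\times$. Hence $I$ is cyclic. Let $e$ be the product of the primes $p$ dividing $|I|$ for which $\psi$ is non-trivial on the subgroup $C_p\subset I$. If $p\mid e$, then $\psi\chi^e=\psi$ on $C_p$. For the other primes $p$ dividing $|I|$, the character $\psi$ is trivial on $C_p$, so $\chi$ and $\chi^e$ are non-trivial there. Therefore $\psi\chi^e$ is injective on $I$. The kernel of $W\otimes\chi^e$ lies in $I$, so this $2$-dimensional representation is faithful.
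\end{proof}

\begin{cor}\label{cor:groups}
Suppose $\ed(G)\le2$.
\begin{enumerate}[(a)]
\item Abelian subgroups of $G$ have rank at most $2$, and $3$-subgroups of $G$ are abelian.
\item Suppose $g\in G$ normalises a subgroup $F\simeq C_2^2$ and permutes its three involutions cyclically. Then $\langle F,g\rangle$ has trivial centraliser in $G$ and is isomorphic to $A_4$.
\item If $G$ has a normal subgroup $N$ isomorphic to $A_4$, $S_4$ or $A_5$, then $G$ embeds in $S_5$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) These subgroups embed in $\GL_2(\bbC)$ by Proposition \ref{prop:centre}, and a $3$-group has no irreducible representation of degree $2$.

(b) If $c\ne1$ centralises $\langle F,g\rangle$, then $\langle F,g,c\rangle$ embeds in $\GL_2(\bbC)$. By Lemma \ref{lem:four}, some involution of $F$ then commutes with $g$, a contradiction. In particular $g^3=1$, so $\langle F,g\rangle\simeq A_4$.

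(c) By (b), $N$ has trivial centraliser. So $G$ embeds in $\Aut(N)$, which is $S_4$ or $S_5$.
\end{proof}

\section{Unirational Actions on the Torus}\label{sec:tori}

For a finite group $G\subset\Aut(T)$, put $A=G\cap T$ and let $\Gamma=G/A$ be the image of $G$ in $\GL_2(\bbZ)$.

\subsection{Necessary Conditions}

The two commuting pairs in the next proof correspond to Obstructions B and A of \cite{Dun16}.

\begin{prop}\label{prop:torus}
Let $G\subset\Aut(T)$ be a finite group with trivial centre. If $T$ is $G$-unirational, then $G$ is listed.
\end{prop}

\begin{proof}
Suppose first that $3\nmid|\Gamma|$. The Sylow $2$-subgroup $\langle-1,s\rangle$ of $\calG_1$ lies in $\calG_2$, so by (F4) we may assume $\Gamma\subset\calG_2$. If $|A|$ were even, the $2$-group $\Gamma$ would fix an involution of $A$, which would be central in $G$. So $G$ is of type (3).

Otherwise we may assume $r^2\in\Gamma\subset\calG_1$. Suppose $3$ divides $|A|$. Then $r^2$ fixes some $t\in A$ of order $3$, and $t$ commutes with any $g\in G$ lying over $r^2$. Embed $T$ in $\bbP^2$ by $(x,y)\mapsto(x:y:1)$. Then $t$ acts by a non-scalar diagonal matrix, and $g$ acts by a monomial matrix that permutes the coordinates cyclically. These matrices do not commute, contrary to Lemma \ref{lem:lift} for the group $\langle g,t\rangle$. So $3\nmid|A|$.

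If $-1\notin\Gamma$, then $\Gamma$ lies in $\calG_3$ or $\calG_4$, and $G$ is of type (4) or (5). Finally, let $g\in G$ lie over $-1$. An involution $t\in A$ would commute with $g$. On one of the two coordinates of $T$, the elements $t$ and $g$ would act by $x\mapsto-x$ and $x\mapsto c/x$. These transformations of $\bbP^1$ have non-commuting matrices, again contrary to Lemma \ref{lem:lift}. So $|A|$ is odd and $G$ is of type (2).
\end{proof}

\subsection{Sufficient Conditions}

Part (c) of the next lemma is the usual restriction--corestriction argument, written as a formula. It takes the place of the reduction to Sylow subgroups in \cite[\S3]{Dun13}, where (b) is also recorded as known.

\begin{lem}\label{lem:construct}
Let $G\subset\Aut(T)$ be finite. Then $T$ is $G$-unirational in each of the following cases:
\begin{enumerate}[(a)]
\item $G\subset T\rtimes\langle s\rangle$;
\item $G$ fixes a point of $T$;
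\item $G$ has subgroups $H_1,H_2$ of coprime indices $d_1,d_2$ such that $T$ is $H_i$-unirational for $i=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The action extends to a linear action on $\bbC^2\supset T$.

(b) Move the fixed point to the identity, so that $G$ acts by group automorphisms. Let $G$ permute the factors of $\prod_{g\in G}T\subset\bigoplus_{g\in G}\bbC^2$ by left translation. The map $(t_g)\mapsto\prod_g g(t_g)$ to $T$ is equivariant and surjective.

(c) Let $f_i:V_i\dashrightarrow T$ be a dominant $H_i$-equivariant map from a representation of $H_i$. The induced representation $W_i$ consists of the functions $\phi:G\to V_i$ with $\phi(gh)=h^{-1}\phi(g)$ for $h\in H_i$, and $G$ acts by $(a\phi)(g)=\phi(a^{-1}g)$. Define
\[
N_i:W_i\dashrightarrow T,\qquad N_i(\phi)=\prod_{g\in G/H_i}g\bigl(f_i(\phi(g))\bigr).
\]
Each factor depends only on the coset of $g$. The values of $\phi$ at coset representatives can be chosen freely, so $N_i$ is dominant. If $a\in G$ acts by $x\mapsto\tau\,\gamma(x)$, with $\tau\in T$ and $\gamma\in\GL_2(\bbZ)$, then
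\[
N_i(a\phi)=\prod_{g\in G/H_i}ag\bigl(f_i(\phi(g))\bigr)=\tau^{d_i}\,\gamma(N_i(\phi)).
\]
Choose integers with $e_1d_1+e_2d_2=1$. Then $N_1^{e_1}N_2^{e_2}:W_1\oplus W_2\dashrightarrow T$ is dominant and $G$-equivariant.
\end{proof}

\begin{prop}\label{prop:converse}
Every listed group has essential dimension at most $2$.
\end{prop}

\begin{proof}
For type (1), use $\bbC^2$. For type (6), projectivise a $3$-dimensional irreducible representation of the simple group $\PSL_2(\bbF_7)$. For type (7), use the map from $\bbC^5$ to the moduli space of five ordered points on $\bbP^1$, a surface on which $S_5$ acts faithfully \cite[Theorem 6.5]{BR}.

In types (2) and (3), the orders of $A$ and $\Gamma$ are coprime. By the Schur--Zassenhaus theorem, $G$ is isomorphic to the subgroup $A\rtimes\Gamma$ of $\Aut(T)$, and we replace $G$ by this subgroup. Parts (a) and (b) of Lemma \ref{lem:construct} apply to $A$ and $\Gamma$ respectively, so part (c) applies to $G$.

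In types (4) and (5), let $H_1$ be the preimage in $G$ of a Sylow $2$-subgroup of $\Gamma$. It has index $1$ or $3$. Every involution of $\calG_3$ or $\calG_4$ is conjugate to $\pm s$, and $\diag(-1,1)$ conjugates $-s$ to $s$. So (a) applies to $H_1$ after a change of coordinates. Let $H_2$ be a Sylow $3$-subgroup of $G$. Since $3\nmid|A|$, it is trivial or generated by a map $x\mapsto\tau\,r^2(x)$. Such a map has a fixed point, because $\det(1-r^2)=3\ne0$ and so $x\mapsto x/r^2(x)$ is surjective. Thus (b) applies to $H_2$, and (c) applies to $G$.
\end{proof}

\begin{rem}
In type (3), the replacement of $G$ by an isomorphic group is needed. The maps $(x,y)\mapsto(1/x,-y)$ and $(x,y)\mapsto(-x,1/y)$ generate a group $G\simeq C_2^2$ with $G\cap T=1$. Lemma \ref{lem:lift}, applied to the coordinate $x$, shows that there is no equivariant rational map from a representation to $T$. So the condition $G\cap T=1$ in the lemma on $2$-groups in \cite[\S4.1, arXiv version]{Dun13} does not by itself make a given action versal. This does not affect Theorem \ref{thm:main}, which concerns abstract groups.
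\end{rem}

\section{Del Pezzo Surfaces of Degree $\ge5$}\label{sec:high}

In this section and the next two, we work under the following hypothesis:
\begin{equation}\tag{$*$}
\text{$Z(G)=1$, and $X$ is a $G$-unirational surface on which $G$ acts faithfully.}
\end{equation}
If $G$ fixes a smooth point of $X$, then it acts faithfully on the tangent plane and is of type (1). If $G$ preserves an open subset isomorphic to $T$, then it is listed by Proposition \ref{prop:torus}.

\begin{prop}\label{prop:high}
Assume $(*)$. If $X$ is a del Pezzo surface of degree $\ge5$, then $G$ is listed.
\end{prop}

\begin{proof}
{\bf Case $X=\bbP^2$.}
The complement of a triangle is isomorphic to $T$, so we may assume that $G$ preserves neither a point nor a triangle. Of the six groups in (F3), $A_5$ and $\PSL_2(\bbF_7)$ are listed. The other four contain the Frobenius group $C_3^2\rtimes C_4$. That group permutes the non-trivial characters of $C_3^2$ in orbits of length $4$, so it has no faithful representation of degree $3$. Lemma \ref{lem:lift} therefore excludes these four groups.

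\smallskip\noindent{\bf Case $X=\bbP^1\times\bbP^1$.}
Let $H\subset G$ be the subgroup, of index at most $2$, that preserves each ruling. Let $H_1$ and $H_2$ be its images in the automorphism groups of the two factors. By Lemmas \ref{lem:lift} and \ref{lem:four}, a subgroup of $H$ acting faithfully on one factor is cyclic or is $D_{2n}$ with $n$ odd.

Suppose $H_1$ is $A_4$, $S_4$ or $A_5$. The kernel of $H\to H_2$ acts faithfully on the first factor, so it is a normal subgroup of $H_1$ containing no $C_2^2$. It is therefore trivial. Then $H$ acts faithfully on the second factor, so it is cyclic or dihedral and cannot map onto $H_1$. This contradiction shows that $H_1$ is cyclic or dihedral, and likewise for $H_2$.

Hence $H$ preserves a pair of fibres in each ruling. If $G\ne H$, take the second pair to be the image of the first under an element of $G\setminus H$. The union of the four fibres is $G$-stable, and its complement is isomorphic to $T$.

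\smallskip\noindent{\bf Remaining cases.}
The other surface of degree $8$ has a unique $(-1)$-curve. In degree $7$, the $(-1)$-curves form a chain of three, and the middle one is $G$-stable. In both cases, contracting the stable curve gives a smooth fixed point. In degree $6$, the complement of the six $(-1)$-curves is isomorphic to $T$. In degree $5$, we have $G\subset S_5$.
\end{proof}

\section{Conic Bundle Structures}\label{sec:conic}

We begin with a lemma that also serves for del Pezzo surfaces of degree $4$.

\begin{lem}\label{lem:pencil}
Assume $(*)$. Let $W$ be a $2$-dimensional representation of $G$, and let $F$ be the kernel of the action on $\bbP(W)$. If $g^2=1$ for all $g\in F$, then $G$ is listed.
\end{lem}

\begin{proof}
If $F=1$, then $W$ is faithful. Otherwise, Corollary \ref{cor:groups}(a) and $Z(G)=1$ show that $F\simeq C_2^2$ and that some $g\in G$ permutes its involutions cyclically. The character by which $F$ acts on $W$ is $g$-invariant, hence trivial. So $G/F$ is a subgroup of $\GL(W)$ with no non-trivial scalars, and it is cyclic or dihedral by Lemma \ref{lem:four}.

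By Corollary \ref{cor:groups}(b), $L=\langle F,g\rangle$ is isomorphic to $A_4$. A subgroup of order $3$ in a cyclic or dihedral group is normal, so $L$ is normal in $G$. Now apply Corollary \ref{cor:groups}(c).
\end{proof}

As in \cite[\S5]{Dun13}, we sort conic bundles by the group acting on the fibres.

\begin{prop}\label{prop:conic}
Assume $(*)$. If $X$ is a conic bundle, then $G$ is listed.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lift}, the base is $\bbP(W)$ for a $2$-dimensional representation $W$ of $G$. The kernel $F$ of the action on the base acts faithfully on a general fibre, so it embeds in $\PGL_2(\bbC)$. If $F$ is $A_4$, $S_4$ or $A_5$, use Corollary \ref{cor:groups}(c). If $F$ is trivial or $C_2^2$, use Lemma \ref{lem:pencil}. The centre of $F$ cannot contain exactly one involution, since that involution would be central in $G$. This leaves $F\simeq C_n$ or $D_{2n}$ with $n\ge3$ odd.

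Let $C=\langle c\rangle$ be the subgroup of order $n$ in $F$; it is normal in $G$. On the geometric generic fibre, and hence on a general fibre, $c$ is conjugate to $x\mapsto\zeta x$ for a fixed primitive $n$th root of unity $\zeta$. Suppose $gcg^{-1}=c^a$. Since $g$ maps general fibres to general fibres, $x\mapsto\zeta^ax$ is conjugate to $x\mapsto\zeta x$ in $\PGL_2(\bbC)$. Thus $a\equiv\pm1\pmod n$. As $c$ is not central, its centraliser $H$ has index $2$ in $G$.

We claim that $H$ has a character $\chi$ that is injective on $C$. If $H$ is abelian, extend a faithful character of $C$. If not, Proposition \ref{prop:centre} gives a faithful representation of $H$ of degree $2$, which must be irreducible. Then $C$ acts by scalars, and since $n$ is odd we may take $\chi=\det$.

Put $W'=\Ind_H^G\chi$. The element $c$ acts on $W'$ by $\diag(\chi(c),\chi(c)^{-1})$, which has order $n$ in $\PGL(W')$. The elements of $F\setminus C$ lie outside $H$, so they exchange the two coordinate lines. Hence $F$ acts faithfully on $\bbP(W')$, and $G$ acts faithfully on $\bbP(W)\times\bbP(W')$. This surface is dominated by $W\oplus W'$, so Proposition \ref{prop:high} applies to it.
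\end{proof}

\section{Del Pezzo Surfaces of Degree $\le4$}\label{sec:low}

The group $G$ acts linearly on $U=H^0(X,-K_X)^*$, and the anticanonical map $X\dashrightarrow\bbP(U)$ is equivariant. The argument below for degree $2$ is Duncan's. The weight computation in degree $3$ is standard; see for example \cite{GL}.

\begin{prop}\label{prop:low}
Assume $(*)$. If $X$ is a del Pezzo surface of degree $\le4$, then $G$ is listed.
\end{prop}

\begin{proof}
{\bf Case degree $4$.}
In suitable coordinates, $X\subset\bbP(U)=\bbP^4$ is given by $\sum x_i^2=\sum\lambda_ix_i^2=0$, with distinct $\lambda_i$. The quadratic forms vanishing on $X$ form a $2$-dimensional representation $W$ of $G$. Suppose $g$ acts trivially on $\bbP(W)$. Then it fixes the vertices of the five singular quadrics in the pencil, so it is diagonal. It also preserves the quadric $\sum x_i^2=0$, so $g^2$ acts trivially on $X$. Thus Lemma \ref{lem:pencil} applies.

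\smallskip\noindent{\bf Case degree $3$.}
Here $X$ is a smooth cubic $\{f=0\}$ in $\bbP(U)=\bbP^3$, and $U$ is faithful. There are three possibilities.

\smallskip
\emph{(i) The representation $U$ is reducible.} Write $U=U_1\oplus U_2$ with both summands non-zero. Then $Y=\bbP(U_1)\times\bbP(U_2)$ is $\bbP^2$ or $\bbP^1\times\bbP^1$. The fibres of $\bbP(U)\dashrightarrow Y$ are open subsets of lines, and $X$ contains only $27$ lines. So $X\dashrightarrow Y$ is generically finite, hence dominant. An element acting trivially on $Y$ is scalar on each $U_i$, so it is central and therefore trivial. Thus Proposition \ref{prop:high} applies to $Y$.

\smallskip
\emph{(ii) Some $g\in G$ has prime order $p\ge5$.} Multiply the matrix of $g$ by a $p$th root of unity so that it fixes $f$, and diagonalise it. Let $a_1,\dots,a_4\in\bbF_p$ be the weights of the coordinates; they are not all zero. Since $X$ is smooth, for each $i$ the form $f$ contains a monomial $x_i^2x_j$, possibly with $j=i$. So the set of weights is stable under multiplication by $-2$, and $-2$ has order at most $4$ modulo $p$. This forces $p=5$, and the weights are the four non-zero residues.

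There are then just four invariant cubic monomials, and all of them occur in $f$. After ordering and scaling the coordinates,
\[
f=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_1 .
\]
Thus only one smooth cubic surface has an automorphism of order $5$. It must be the Clebsch cubic, and so $G\subset S_5$.

\smallskip
\emph{(iii) The representation $U$ is irreducible and $|G|=2^a3^b$.} Let $N\neq1$ be an abelian normal subgroup of $G$. The characters of $N$ occurring in $U$ generate the dual of $N$, because $U$ is faithful. By Clifford's theorem, they form a single $G$-orbit whose length divides $4$.

A minimal normal $2$-subgroup of $G$ would be $C_2^2$, by Corollary \ref{cor:groups}(a) and $Z(G)=1$, and its non-trivial characters would form an orbit of length $3$. So there is no such subgroup, and the Fitting subgroup $A$ of $G$ is a $3$-group. By Burnside's theorem $G$ is solvable, so $A$ contains its own centraliser. Sylow $3$-subgroups are abelian by Corollary \ref{cor:groups}(a), so $A$ is a Sylow $3$-subgroup. Hence $G=A\rtimes P$, where $A$ is abelian of rank at most $2$ and $P$ is a $2$-group acting faithfully on $A$.

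The irreducible representation $U$ is contained in one induced from a character of $A$, so $|P|\ge4$. By coprimality, $P$ acts faithfully on the $3$-torsion of $A$. Thus $A$ has rank $2$ and $P\subset\GL_2(\bbF_3)$. The group $P\cap\SL_2(\bbF_3)$ is non-trivial, so it contains $-1$, the only involution of $\SL_2(\bbF_3)$. This involution fixes no non-trivial element of $A$, so it acts on $A$ by inversion.

It follows that the characters of $A$ in $U$ are closed under inversion. They generate a non-cyclic group of odd order, so they are four distinct characters $\chi_1^{\pm1},\chi_2^{\pm1}$. The action of $P$ on them embeds $P$ in the group $\calG_2$ of signed permutation matrices, and $(\chi_1,\chi_2):A\to T$ is a $P$-equivariant embedding. So $G=A\rtimes P$ is of type (3).

\smallskip\noindent{\bf Case degree $2$.}
The anticanonical map is a double cover of $\bbP^2$. The kernel of the action on $\bbP^2$ is normal of order at most $2$, so it is central and therefore trivial. Proposition \ref{prop:high} applies to $\bbP^2$.

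\smallskip\noindent{\bf Case degree $1$.}
The unique base point of $|-K_X|$ is fixed by $G$, so $G$ is of type (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\ed(G)=2$. If $Z(G)\ne1$, then $G$ is listed by Proposition \ref{prop:centre}. Otherwise there is a surface $X$ satisfying $(*)$. By (F1), we may take it to be a del Pezzo surface or a conic bundle. Then $G$ is listed by Proposition \ref{prop:high}, \ref{prop:conic} or \ref{prop:low}. The converse is Proposition \ref{prop:converse}.
\end{proof}

\end{document}
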